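# Decoherence and Thermalization at Arbitrary Coupling: Trace Formula and Weyl Law for the Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the resonances of an $N$-level system coupled with any strength to a thermal field of massless bosons. The reduced dynamics has a resonance expansion, and the resonances are the zeros of an explicit determinant. For Gaussian and rational cutoffs both statements hold to arbitrary exponential precision. For rational spectral densities we prove an exact trace formula and a Weyl law. Under an explicit bound on the coupling, we sum the resonance series to the exact dynamics. The qubit serves as an example.

## I. Introduction

A quantum system S in contact with a thermal reservoir R loses its phase relations and exchanges energy with R. The rates of these two processes, decoherence and thermalization, are set by complex frequencies called resonances. At weak coupling these were constructed in [1,2], and Merkli, Sigal and Berman [3,4] used them to expand the reduced density matrix. Later work weakened the regularity assumptions and controlled the Markovian approximation for all times [5–7], still at weak coupling. For the spin-boson model, [8,9] allow any coupling but require a small tunneling amplitude, and the remainder in [9] is $O(1/t)$. These expansions follow the $N^2$ resonances that issue from the Bohr frequencies. Here we describe the whole resonance spectrum.

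The Hamiltonian is
$$H=H_{\rm S}+H_{\rm R}+\lambda\,G\otimes\varphi(g),\qquad \lambda\in\mathbb R,\tag{1}$$
where $H_{\rm S}$ and $G$ are hermitian $N\times N$ matrices and $\varphi(g)=(a^*(g)+a(g))/\sqrt2$ is the Bose field. The infinitely extended reservoir starts in its equilibrium state $\rho_{\rm R}$ at temperature $1/\beta>0$, taken in the Araki–Woods representation [4]. The initial state is $\bar\rho_0\otimes\rho_{\rm R}$. We write $\bar\rho_t$ for the reduced density matrix and $\langle A\rangle_t={\rm Tr}(\bar\rho_tA)$. The reservoir enters only through its correlation function
$$C(t)=\int_{\mathbb R}\frac{J(\omega)\,e^{-i\omega t}}{1-e^{-\beta\omega}}\,d\omega .\tag{2}$$
The spectral density $J$ is the odd function equal to $\frac12\omega^2\int_{S^2}|g(\omega,\sigma)|^2d\sigma$ for $\omega>0$.

The main result of [3] expresses $\langle A\rangle_t$, for small $\lambda$ and $r<\pi/\beta$, as a finite sum of exponentials plus a remainder $O(\lambda^2e^{-rt})$. We address three questions that it raises:

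(i) Is there such an expansion for large $\lambda$ and large $r$?

(ii) Which formula replaces perturbation theory for the resonances, and how many of them are there?

(iii) Does the resonance series exhaust the dynamics?

We use the influence functional [10] and a Fock space form of the hierarchical equations of motion [11]. Resolvent bounds and truncations for such hierarchies are studied in [12]. Our trace formula is a real-time quantum analogue of the one for classical Kac–Baker spin chains [13], and our determinant is modeled on Ruelle's [14]. For (iii) we adapt the method of Keldysh, Lidskii and Matsaev [15,16]. To our knowledge, no trace formula, counting law or completeness theorem was previously available for the resonances of (1).

## II. General Results

We work under one of two conditions.

**(A)** For some $\kappa>0$ and all $t\ge0$,
$$C(t)=\sum_jc_je^{-\gamma_jt}+e^{-\kappa t}\int_{\mathbb R}F(\omega)e^{-i\omega t}d\omega,\qquad F\in L^1(\mathbb R).\tag{3}$$
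The sum is finite or empty, and $c_j\ne0$. The $\gamma_j$ are distinct, satisfy $0<{\rm Re}\,\gamma_j<\kappa$, and form a set closed under complex conjugation.

Condition (A) follows from (2) by shifting the contour. If the thermal form factor is translation analytic in a strip, as assumed in [3,4], then (A) holds with an empty sum for every $\kappa$ below the width of the strip. For the Gaussian form factors $|k|^{n-1/2}e^{-|k|^2}g_1(\sigma)$, $n=0,1,\dots$, it holds for *every* $\kappa\notin\frac{2\pi}\beta\mathbb N$, and the $\gamma_j$ are the Matsubara frequencies $2\pi j/\beta<\kappa$. The cutoff $e^{-|k|}$, also listed in [3], is not covered, since it makes $C$ decay only like a power.

**(B)** $J$ is rational, is $O(\omega^{-3})$ at infinity, and has no real poles. Its poles in the lower half plane, $-i\Lambda_1,\dots,-i\Lambda_M$, are simple. It has no zero or pole at the points $2\pi ij/\beta$, $j\neq0$.

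Under (B), formula (3) holds with $F=0$ and $\sum|c_j|<\infty$. The $\gamma_j$ are then the $\Lambda_l$ together with all $2\pi j/\beta$, $j\ge1$, and we put $\kappa=\infty$. We call the reservoir *overdamped* if all $\Lambda_l$ are real.

The resonances are eigenvalues of the following operator. Write (3) as $C(t)=\int e^{-zt}d\mu_+(z)$. Define $\mu_-(E)=\overline{\mu_+(\bar E)}$ and $\mu=\frac12(|\mu_+|+|\mu_-|)$. On $\mathfrak h=L^2(\mu)$ let $\gamma$ be multiplication by $z$, and set $v=1$, $u_\pm=d\mu_\pm/d\mu$. Then
$$\langle v,e^{-t\gamma}u_+\rangle=C(t),\qquad\langle v,e^{-t\gamma}u_-\rangle=\overline{C(t)}.\tag{4}$$
Let $\mathcal F$ be the symmetric Fock space over $\mathfrak h$, with vacuum $\Omega$, and let $K=d\Gamma(\gamma)$. Let $\mathcal M$ be the space of $N\times N$ matrices with the Hilbert–Schmidt product. On $\mathcal M$ define
$$L_{\rm S}X=[H_{\rm S},X],\quad G_+X=GX,\quad G_-X=XG,\quad G_\times=G_+-G_-.$$
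On $\mathcal M\otimes\mathcal F$ set
$$L=K+iL_{\rm S}+V,\qquad V=i\lambda\big[G_\times a(v)+G_+a^*(u_+)-G_-a^*(u_-)\big].\tag{5}$$
The *resonances* $z_j$ are the eigenvalues of $L$ with ${\rm Re}\,z_j<\kappa$, repeated according to algebraic multiplicity. The resonance energies of [3] correspond to $\varepsilon=iz$. We denote by $\nu(r)$ the number of resonances with ${\rm Re}\,z_j\le r$.

*Resonance expansion.* Assume (A) or (B). For every $\lambda\in\mathbb R$ and $0\le r<\kappa$, we show that $\nu(r)<\infty$, that ${\rm Re}\,z_j\ge0$, and that
$$\langle A\rangle_t=\sum_{{\rm Re}\,z\le r}e^{-zt}R_z(A,t)+o(e^{-rt}),\qquad t\to\infty.\tag{6}$$
The sum runs over distinct resonances. The coefficients $R_z$ are polynomials in $t$, and are constant if ${\rm Re}\,z=0$. In particular, the ergodic averages exist. For small $\lambda$ the remainder is $O(\lambda^2e^{-rt})$, provided $r$ is not the real part of a sum $\sum n_j\gamma_j$ with integers $n_j\ge0$.

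*Trace formula.* For an operator $B$ on $\mathcal M$ put $B(s)=e^{isL_{\rm S}}Be^{-isL_{\rm S}}$, and for a bounded function $f$ put
$$I_t[f]=\lambda^2\int_0^t\!\!\int_0^tG_\times(s)\big[f(s-s')G_+(s')-\overline{f(s-s')}\,G_-(s')\big]ds\,ds'.$$
Let $\mathcal T$ order later times to the left, and let $C_+=C\,1_{(0,\infty)}$. The Feynman–Vernon formula reads $\bar\rho_t=e^{-itL_{\rm S}}\mathcal Te^{-I_t[C_+]}\bar\rho_0$. We close the time interval to a circle by setting $C_t(s)=\sum_{n\in\mathbb Z}C_+(s+nt)$, and define
$$Z(t)={\rm Tr}_{\mathcal M}\big(e^{-itL_{\rm S}}\,\mathcal Te^{-I_t[C_t]}\big),\qquad Z_{\rm R}(t)=\prod_j\frac1{1-e^{-t\gamma_j}}.\tag{7}$$
The exponential series for $Z$ converges for every $\lambda$, because its $p$-th term is at most $N^2(4\lambda^2\|G\|^2t^2\sup|C_t|)^p/p!$.

For every $\lambda\in\mathbb R$, condition (A) implies
$$Z_{\rm R}(t)Z(t)=\sum_{{\rm Re}\,z_j\le r}e^{-tz_j}+O(e^{-rt/2}),\qquad r<\kappa,\quad t\to\infty.\tag{8}$$
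Under (B) the formula is exact:
$$Z_{\rm R}(t)Z(t)=\sum_je^{-tz_j},\qquad t>0.\tag{9}$$
Consequently, for any $\tau>0$, the function
$$D(w)=\exp\Big(-\sum_{n\ge1}\frac{w^n}n\,Z_{\rm R}(n\tau)Z(n\tau)\Big)\tag{10}$$
continues holomorphically to $|w|<e^{\kappa\tau/2}$. Its zeros there are exactly the numbers $e^{\tau z_j}$, with their multiplicities. Under (B), $D$ is entire. It is also entire for the Gaussian form factors, if $Z_{\rm R}$ includes all Matsubara frequencies.

*Weyl law.* Assume (B). For every $\lambda\in\mathbb R$, as $r\to\infty$,
$$\ln\nu(r)\sim\sqrt{\pi\beta r/3}.\tag{11}$$
If the reservoir is overdamped, then
$$\nu(r)\sim\frac{N^2}{\Lambda_1\cdots\Lambda_M}\Big(\frac{12r}{\pi\beta}\Big)^{M/2}\frac{e^{\sqrt{\pi\beta r/3}}}{2\sqrt{\pi\beta r}}.\tag{12}$$

*Observability.* The counted resonances are not artifacts of the choice (5). A *preparation* $p$ is a finite sequence of evolutions under (1) and linear maps on $\mathcal M$, applied to some $X\otimes\rho_{\rm R}$. A *readout* $\ell$ is such a sequence followed by the trace against an observable of S. Let $\mathcal C_{\ell p}(t)$ be the correlation function obtained by waiting a time $t$ between the two.

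Assume (B), $\lambda\ne0$, and that $G$ is not a multiple of the identity. Then every resonance occurs in the long-time expansion of some $\mathcal C_{\ell p}$. Moreover, $\nu(r)$ is the least $d$ for which there are a $d\times d$ matrix $L'$, vectors $x_p$ and covectors $y_\ell$ with
$$\mathcal C_{\ell p}(t)=y_\ell\,e^{-tL'}x_p+o(e^{-rt})\quad\text{for all }\ell,p.\tag{13}$$

*Summation of the series.* Assume (B), an overdamped reservoir, and
$$\lambda^2\|G\|^2\beta\sum_j\frac{|c_j|}{\gamma_j}<\frac{3\pi}{16}.\tag{14}$$
Then the generalized eigenvectors of $L$ span a dense subspace, and the remainder in (6) can be removed. There are $\alpha,B>0$ and a sequence $r_l\to\infty$ such that, with $\Psi_\epsilon(z)=\exp(-\epsilon\cosh(\alpha\sqrt{z+B}))$,
$$\langle A\rangle_t=\lim_{\epsilon\downarrow0}\lim_{l\to\infty}\sum_{{\rm Re}\,z<r_l}\Psi_\epsilon(-\partial_t)\big[e^{-zt}R_z(A,t)\big]\qquad\text{for all }t>0.\tag{15}$$
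For a simple resonance, $\Psi_\epsilon(-\partial_t)$ just multiplies the term by $\Psi_\epsilon(z)$, which tends to $1$. Condition (14) involves neither $N$ nor $H_{\rm S}$.

The proofs are in Appendices A–E.

## III. Qubit

Take $H_{\rm S}={\rm diag}(E_1,E_2)$, $\Delta=E_2-E_1$, and
$$G=\begin{bmatrix}a&c\\ \bar c&b\end{bmatrix}.$$
This includes the spin-boson model with any bias and tunneling amplitude. Formula (6) applies to both the populations and the off-diagonal elements, and (10) locates their exponents. With $Y_n=Z_{\rm R}(n\tau)Z(n\tau)$,
$$D(w)=1-Y_1w+\tfrac12(Y_1^2-Y_2)w^2-\cdots.$$
Each coefficient is an explicit entire function of $\lambda^2$.

*Remarks.* 1) Suppose $D$ is entire. Trace conservation gives $D(1)=0$. If this zero is simple and is the only one on the unit circle, then $\bar\rho_t$ converges. It does so at every rate below $\tau^{-1}\ln|w_1|$, where $w_1$ is the next zero in modulus.

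2) Under (B) the resonances obey a sum rule at every coupling (Appendix C):
$$\frac1{Z_{\rm R}(t)}\sum_je^{-tz_j}=4-\frac{2\pi\lambda^2J'(0)}\beta\big[(a-b)^2+4|c|^2\big]\,t+O(t^2),\qquad t\downarrow0.\tag{16}$$
Thus the mean shift of the decay rates, in this regularized sense, is exactly quadratic in $\lambda$.

3) For $c=0$ the operators in (7) commute. With $\hat C=\int_0^\infty C(s)ds$ one finds $Z(t)=2+e^{-tz_*}+e^{-t\bar z_*}$, where
$$z_*=-i\Delta+\lambda^2(a-b)\big(a\hat C-b\overline{\hat C}\big).$$
Under (B) the resonances are therefore $0,0,z_*,\bar z_*$, each shifted by all sums $\sum n_j\gamma_j$. The rate ${\rm Re}\,z_*=\pi\lambda^2(a-b)^2J'(0)/\beta$ is that of the solvable phase damping model.

*Illustration.* Consider the Ohmic density
$$J(\omega)=\frac{\omega}{(1+\omega^2/\Lambda_1^2)(1+\omega^2/\Lambda_2^2)},$$
where $\Lambda_1\neq\Lambda_2$ are positive and are not Matsubara frequencies. For all $\Delta,a,b,c,\lambda$,
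$$\nu(r)\sim\frac{24\sqrt r}{(\pi\beta)^{3/2}\Lambda_1\Lambda_2}\,e^{\sqrt{\pi\beta r/3}}.$$
At weak coupling, four of these resonances lie near the imaginary axis, and they are the ones retained in [3]. When (14) holds, the others supply the entire remainder through (15).

## IV. Discussion

Formulas (6) and (10) give decay rates with no Golden Rule condition and no small parameter. The Weyl law shows that interaction displaces the resonances without changing their asymptotic number. The system contributes only the factor $N^2$, and the growth comes from partitions into Matsubara frequencies. By (13), the same growth is the exact size of the smallest linear memoryless model that reproduces the correlations of S to precision $e^{-rt}$.

Several questions are not settled here. We do not show that $0$ is the only resonance on the imaginary axis, and Remark 1 only reduces this to a property of $D$. The constants in (6) are not claimed to be uniform for large $\lambda$ or $\beta$. The counting laws require (B), and we do not know whether (14) is needed for completeness.

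## Appendix A: Proof of the resonance expansion

Let $\mathcal N$ be the number operator on $\mathcal F$, and let $\gamma_*>0$ be the minimum of ${\rm Re}\,z$ on the support of $\mu$. The operator $V$ is bounded relative to $(\mathcal N+1)^{1/2}$, and ${\rm Re}\,K\ge\gamma_*\mathcal N$. Hence $\|Ve^{-t(K+iL_{\rm S})}\|\le{\rm const}\,(1+t^{-1/2})$. It follows that $L$, on the domain of $K$, generates a strongly continuous semigroup $T_t=e^{-tL}$ [17, Sect. III.3]. Its Dyson series converges in norm and is entire in $\lambda$.

*Correlation maps.* Let $\mathcal U_t$ be the unitary evolution of density matrices of S+R. For maps $B_i$ on $\mathcal M$ and $0\le s_1\le\dots\le s_n\le t$, define
$$WX={\rm Tr}_{\rm R}\ \mathcal U_{t-s_n}B_n\cdots\mathcal U_{s_2-s_1}B_1\,\mathcal U_{s_1}(X\otimes\rho_{\rm R}).$$
Expand in $\lambda$ and apply Wick's theorem. Two fields at times $s>s'$ contract to $C(s-s')$ if the earlier one acts from the left, and to its conjugate if it acts from the right. By (4), the Dyson series of $T_t$ has the same contractions. Both series converge absolutely, so
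$$W=e^{-itL_{\rm S}}\mathcal T\big[B_n(s_n)\cdots B_1(s_1)e^{-I_t[C_+]}\big]=\langle\Omega|T_{t-s_n}B_n\cdots B_1T_{s_1}|\Omega\rangle.\tag{A1}$$
In particular, $\langle A\rangle_t=\langle A^*\otimes\Omega,T_t\,\bar\rho_0\otimes\Omega\rangle$. Neither $\mathcal U_t$ nor ${\rm Tr}_{\rm R}$ increases the trace norm. So if every $B_i$ is $G_+$ or $G_-$, then
$$\|W\|\le\sqrt N\,\|G\|^n\quad\text{for all times and all real }\lambda.\tag{A2}$$
This bound takes the place of a weak coupling assumption.

*Normal ordering.* In the Dyson series of $T_t$, move the creation operators to the left and the annihilation operators to the right, and sum the contractions by (A1). This gives
$$T_t=\sum_{m,n\ge0}\frac1{m!\,n!}\sum_{\sigma\in\{\pm\}^m}\int_{[0,t]^{m+n}}\!W\otimes a^*(f_1)\cdots a^*(f_m)\,\Gamma(e^{-t\gamma})\,a(h_1)\cdots a(h_n)\,ds'ds.\tag{A3}$$
Here $f_i=e^{-(t-s_i')\gamma}u_{\sigma_i}$ and $h_l=e^{-s_l\gamma^*}v$. The map $W$ has the insertions $-i\lambda\sigma_iG_{\sigma_i}$ at $s'_i$ and $-i\lambda G_\times$ at $s_l$. Between vectors with finitely many particles the rearrangement is absolutely convergent. We now show that (A3) converges in norm.

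For $0<\theta<1$, the identity $\sum_k\binom{k+m}m\theta^{2k}=(1-\theta^2)^{-m-1}$ implies
$$\|a^*(f_1)\cdots a^*(f_m)\theta^{\mathcal N}\|\le\sqrt{m!}\,(1-\theta^2)^{-(m+1)/2}\prod_i\|f_i\|.$$
Furthermore,
$$\int_0^t\|f_i\|ds_i'\le\|u_{\sigma_i}\|/\gamma_*,\qquad\int_0^t\|h_l\|ds_l\le\|v\|/\gamma_*.\tag{A4}$$
Fix $t_0>0$ and put $\theta=e^{-\gamma_*t_0/4}$. Let $\Theta_t(Y)$ be the series (A3) with $\Gamma(e^{-t\gamma})$ replaced by $\theta^{\mathcal N}Y\theta^{\mathcal N}$. By (A2) and (A4), its $(m,n)$ term is bounded by ${\rm const}^{m+n+1}\|Y\|/\sqrt{m!n!}$. The same estimate holds with trace norms on both sides. Thus $\Theta_t$ is bounded in both norms, uniformly in $t$.

Let $P$ project $\mathfrak h$ onto the atoms $\gamma_j$. For $t\ge t_0$ put $q_t=\theta^{-2}e^{-t\gamma}$, so that $\|q_t\|\le\theta^2<1$. Then $T_t=\Theta_t(\Gamma(q_t))$, and we define $A_t=\Theta_t(\Gamma(Pq_t))$. We have
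$$\|\Gamma(q_t)-\Gamma(Pq_t)\|\le\theta^{-2}e^{-\kappa t},\qquad\|\Gamma(Pq_t)\|_1=\prod_j\big(1-\theta^{-2}e^{-t{\rm Re}\,\gamma_j}\big)^{-1}.$$
Therefore, for $t\ge t_0$,
$$\|T_t\|+\|A_t\|_1\le{\rm const},\qquad\|T_t-A_t\|\le{\rm const}\,e^{-\kappa t}.\tag{A5}$$
Under (B) we have $P=1$, so $T_t=A_t$ is trace class for every $t>0$.

*Conclusion.* By (A5), the distance of $e^{rt}T_t$ from the compact operators tends to zero for $r<\kappa$. The structure theorem for such quasi-compact semigroups [17, Sect. V.3] states that the spectrum of $L$ in ${\rm Re}\,z\le r$ consists of finitely many eigenvalues of finite multiplicity. It also states that their total Riesz projection $\Pi_r$ satisfies
$$\|T_t(1-\Pi_r)\|=o(e^{-rt}).\tag{A6}$$
This proves (6). Since $T_t$ is bounded, there are no eigenvalues with ${\rm Re}\,z<0$ and no Jordan blocks on the imaginary axis.

Finally, suppose $r$ is not the real part of any $\sum n_j\gamma_j$. At $\lambda=0$ the circle $|w|=e^{-r}$ avoids the spectrum of $T_1$, so it does so for small complex $\lambda$. Integrating $w^n(w-T_1)^{-1}$ over this circle shows that the remainder in (6) is analytic in $\lambda$ and uniformly $O(e^{-rt})$. It vanishes at $\lambda=0$, and it is even in $\lambda$ by conjugation with $(-1)^{\mathcal N}$. Schwarz's lemma gives the factor $\lambda^2$. ∎

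## Appendix B: Proof of the trace formula

Write $a^*(\mathbf f)$ and $a(\mathbf h)$ for the products in (A3). Let $q$ be a trace class function of $\gamma$ with $\|q\|<1$. Move an annihilation operator repeatedly around the trace, using the commutation relations and $a(h)\Gamma(q)=\Gamma(q)a(q^*h)$. Induction gives
$${\rm Tr}\big[a^*(\mathbf f)\Gamma(q)a(\mathbf h)\ a^*(\mathbf f')\Gamma(q)a(\mathbf h')\big]=\frac{{\rm per}\,\mathsf M(q)}{\det(1-q^2)}.\tag{B1}$$
The rows of $\mathsf M(q)$ are indexed by $\mathbf h,\mathbf h'$ and its columns by $\mathbf f,\mathbf f'$. The entry is $\langle h,q(1-q^2)^{-1}f\rangle$ if $h$ and $f$ are both primed or both unprimed. Otherwise it is $\langle h,(1-q^2)^{-1}f\rangle$. The permanent is taken to be zero for a non-square matrix.

Multiply two copies of (A3), take the trace over $\mathcal M$, and replace the Fock space factor by ${\rm per}\,\mathsf M(q)$. Call the resulting series $\Phi_t(q)$. It makes sense for any function $q$ of $\gamma$ with $\|q\|<1$. Indeed, a $p\times p$ permanent has $p!$ terms, while the factorials in (A3) contribute $(2^p/p!)^2$ after summation over $m+m'=n+n'=p$. By (A2) and (A4), the terms of size $p$ then total at most ${\rm const}^{p+1}/p!$, uniformly for $t\ge t_0$ and $\|q\|\le e^{-\gamma_*t_0}$. From (B1),
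$${\rm Tr}\,A_t^2=Z_{\rm R}(2t)\,\Phi_t(Pe^{-t\gamma}).\tag{B2}$$

We claim that
$$\Phi_t(e^{-t\gamma})=Z(2t).\tag{B3}$$
Cut the circle of length $2t$ into two arcs of length $t$, and measure $s,s'$ from the beginning of their arcs. For two points on the same arc, the periodized correlation function is
$$C_+(s-s')+\sum_{n\ge1}C(s-s'+2nt).$$
For points on different arcs it is $\sum_{n\ge0}C(s+t-s'+2nt)$. By (4), the two sums and their conjugates are precisely the entries of $\mathsf M(e^{-t\gamma})$. Insert this decomposition into (7). By (A1), the terms $C_+$ add up on each arc to the map $W$ of (A3), and the remaining contractions form the permanent. This proves (B3).

Under (B), equations (B2) and (B3) give ${\rm Tr}\,T_{2t}=Z_{\rm R}(2t)Z(2t)$. Now (9) follows from Lidskii's theorem, by which the trace is the sum of the eigenvalues [15].

Under (A), replacing $e^{-t\gamma}$ by $Pe^{-t\gamma}$ changes each entry of $\mathsf M$ by $O(e^{-\kappa t})\|h\|\|f\|$. The same summation, with an extra factor $p$, yields
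$$Z_{\rm R}(2t)Z(2t)={\rm Tr}\,A_t^2+O(e^{-\kappa t}).$$
By (A5) and (A6),
$$\big|{\rm Tr}\,A_t^2-{\rm Tr}(T_t\Pi_r)^2\big|\le\|A_t-T_t\Pi_r\|\big(\|A_t\|_1+\|T_t\Pi_r\|_1\big)=O(e^{-rt}).$$
Since ${\rm Tr}(T_t\Pi_r)^2=\sum_{{\rm Re}\,z_j\le r}e^{-2tz_j}$, this is (8).

Inserting (8) into (10) shows that $D(w)$ equals $\prod_{{\rm Re}\,z_j\le r}(1-we^{-\tau z_j})$ times the exponential of a function holomorphic in $|w|<e^{r\tau/2}$. Let $r\uparrow\kappa$. Under (B), (9) gives $D(w)=\det(1-wT_\tau)$ directly.

For the Gaussian form factors, including the Matsubara frequencies above $\kappa$ multiplies $Z_{\rm R}$ by $1+O(e^{-\kappa t})$, which preserves (8). Since $\kappa$ is arbitrarily large, $D$ is entire. By (8), the resonances with ${\rm Re}\,z<\kappa/2$ do not change when $\kappa$ is increased. ∎

## Appendix C: Proof of the Weyl law

*Small times.* Under (B), $C$ has finite total variation on $[0,\infty)$. Comparing a Riemann sum with the integral gives $C_t(s)=\hat C/t+O(1)$, uniformly in $s$. In the series (7), the term $p=0$ is $N^2+O(t^2)$, and the terms $p\ge2$ total $O(t^2)$. For $p=1$ we use $2\,{\rm Re}\,\hat C=2\pi J'(0)/\beta$ and
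$${\rm Tr}\,G_\times G_\pm=\pm\big[N\,{\rm Tr}\,G^2-({\rm Tr}\,G)^2\big].$$
The result is
$$Z(t)=N^2-\frac{2\pi\lambda^2J'(0)}\beta\big[N\,{\rm Tr}\,G^2-({\rm Tr}\,G)^2\big]t+O(t^2).\tag{C1}$$
Together with (9), this proves (16).

*Upper bound.* Let $K_1=d\Gamma({\rm Re}\,\gamma)$ on $\mathcal F$, and let $\nu_0(r)$ count its eigenvalues up to $r$. Put
$$S_0(r)={\rm Tr}(r-K_1)_+,\qquad S(r)=\sum_j(r-{\rm Re}\,z_j)_+.$$
The hermitian part $L_1$ of $L$ does not contain $L_{\rm S}$. In a joint eigenbasis of $G_+$ and $G_-$ it is a direct sum of $N^2$ operators $K_1+a(f)+a^*(f)$. A Weyl transformation turns each of these into $K_1-\|({\rm Re}\,\gamma)^{-1/2}f\|^2$. Let $\delta_0$ be the largest of these shifts.

Choose an orthonormal basis $e_j$ of ${\rm Ran}\,\Pi_r$ in which $L$ is triangular. Then ${\rm Re}\,z_j=\langle e_j,L_1e_j\rangle$, so
$$S(r)\le{\rm Tr}(r-L_1)_+\le N^2S_0(r+\delta_0).\tag{C2}$$
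Integrate against $t^2e^{-tr}dr$ over $\mathbb R$. With (9) we obtain
$$|Z_{\rm R}(t)Z(t)|\le\sum_je^{-t{\rm Re}\,z_j}\le N^2e^{t\delta_0}\,{\rm Tr}\,e^{-tK_1}.\tag{C3}$$

Put $\zeta=\pi\beta/12$. The asymptotics of Euler's partition product [18] give
$$Z_{\rm R}(t)\sim\sqrt{t/\beta}\;e^{\zeta/t}\prod_l(t\Lambda_l)^{-1},\qquad t\downarrow0.\tag{C4}$$
The same formula holds for ${\rm Tr}\,e^{-tK_1}$, with ${\rm Re}\,\Lambda_l$ in place of $\Lambda_l$. By (C1) and (C3), $\ln\sum_je^{-t{\rm Re}\,z_j}\sim\zeta/t$. Kohlbecker's Tauberian theorem [19, Theorem 4.12.1] states that this is equivalent to $\ln\nu(r)\sim2\sqrt{\zeta r}$, which is (11).

*Sharp asymptotics.* Let the reservoir be overdamped, so that $K_1=K$, and put $t=\sqrt{\zeta/r}$. Sum the Hardy–Ramanujan formula $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$ [18] over $n\le\beta r/2\pi$. This counts the Matsubara occupations. Each further sum, over the occupation of a mode $\Lambda_l$, is asymptotically geometric with ratio $e^{-t\Lambda_l}$. Hence
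$$\nu_0(r)\sim\frac{e^{2\sqrt{\zeta r}}}{2\sqrt{\pi\beta r}}\prod_l(t\Lambda_l)^{-1},\qquad tS_0(r)\sim\nu_0(r).\tag{C5}$$
Two consequences are
$$e^{tr}Z_{\rm R}(t)\le{\rm const}\ t^{-1/2}\nu_0(r),\qquad\frac{tS_0(r+\delta_0+x/t)}{\nu_0(r)}\to e^x,\tag{C6}$$
the second uniformly for $|x|\le1$.

By (C2), the function $E(y)=N^2S_0(y+\delta_0)-S(y)$ is nonnegative. By (C1) and (C3),
$$\int e^{-ty}E(y)\,dy\le t^{-2}Z_{\rm R}(t)\big(N^2e^{t\delta_0}-|Z(t)|\big)\le{\rm const}\ t^{-1}Z_{\rm R}(t).$$
Restrict the integral to $|y-r|\le1/t$ and use (C6). This gives
$$\int_{-1}^1\frac{tE(r+x/t)}{\nu_0(r)}\,dx\le{\rm const}\ t^{1/2}\longrightarrow0.$$
So the convex functions $x\mapsto tS(r+x/t)/\nu_0(r)$ converge to $N^2e^x$ in $L^1(-1,1)$. Convexity forces convergence of their right derivatives at $0$. These derivatives equal $\nu(r)/\nu_0(r)$, so (C5) gives (12). ∎

## Appendix D: Proof of observability

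We follow the reachability and observability argument of linear systems theory. Let $\mathcal W\neq\{0\}$ be a closed subspace invariant under all $T_t$ and all maps $B\otimes1$. We show that it is the whole space.

Invariance under the $B\otimes1$ gives $\mathcal W=\mathcal M\otimes\mathcal W_0$. Differentiating $T_t$ shows that $L$ maps $\mathcal W\cap{\rm Dom}\,K$ into $\mathcal W$. Take the diagonal matrix elements of $L$ in a joint eigenbasis of $G_\pm$. For $\psi\in\mathcal W_0\cap{\rm Dom}\,K$ we obtain
$$K\psi+i\lambda g_1\big(a(v)+a^*(u_+)\big)\psi-i\lambda g_2\big(a(v)+a^*(u_-)\big)\psi\in\mathcal W_0$$
for all eigenvalues $g_1,g_2$ of $G$. Since $G$ has two distinct eigenvalues, both $K\psi$ and $(a(v)+a^*(u_+))\psi$ lie in $\mathcal W_0$.

For large $x$, the norm convergent series
$$(K+x)^{-1}=(L+x)^{-1}\sum_{n\ge0}\big[(L-K)(L+x)^{-1}\big]^n$$
shows that $(K+x)^{-1}$ preserves $\mathcal W_0$. This operator is compact and normal, so all eigenprojections of $K$ preserve $\mathcal W_0$.

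Let $\psi\in\mathcal W_0$ be an eigenvector with $K\psi=E\psi$. Project $(a(v)+a^*(u_+))\psi$ onto the eigenvalues $E\mp\gamma_j$, which are all distinct. As $c_j\neq0$, we find that $a_j\psi$ and $a_j^*\psi$ lie in $\mathcal W_0$, where $a_j$ annihilates the mode $\gamma_j$. Repeating this reaches $\Omega$ and then every occupation number state. Hence $\mathcal W_0=\mathcal F$.

By (A1), $\mathcal C_{\ell p}(t)=\ell(T_t\psi_p)$, where the preparation defines a vector $\psi_p$ and the readout a bounded functional $\ell$. The closed span of the $\psi_p$ is invariant and nonzero, so it is the whole space. The common kernel of the $\ell$ is invariant and proper, so it is zero. Thus, for every finite rank projection $\Pi$, the kernel $(\ell,p)\mapsto\ell(\Pi\psi_p)$ has the same rank as $\Pi$. In particular, each resonance occurs in some $\mathcal C_{\ell p}$.

Suppose (13) holds. The terms with exponents ${\rm Re}\,z\le r$ on its two sides must agree identically in $t$. Setting $t=0$ in these terms gives $d\ge{\rm rank}\,\Pi_r=\nu(r)$. By (A6), the restriction of $L$ to ${\rm Ran}\,\Pi_r$ attains this value. ∎

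## Appendix E: Proof of the summation formula

*Localization.* In the overdamped case $K\ge0$ and $|u_\pm|=v=1$. Put
$$\eta=4|\lambda|\,\|G\|\Big(\sum_j|c_j|/\gamma_j\Big)^{1/2}.$$
The bound $\|a(f)\psi\|\le\|\gamma^{-1/2}f\|\,\|K^{1/2}\psi\|$ gives, for unit vectors,
$$|\langle\psi,V\psi\rangle|\le\eta\|K^{1/2}\psi\|.\tag{E1}$$
Condition (14) says that $2\sqrt\zeta\,\eta<\pi$. We can therefore choose $h>\eta/2$, $\alpha$ and $\delta>0$ with
$$2\sqrt{\zeta(1+12\delta)}<\alpha,\qquad\alpha h<\pi/2.$$
Consider the parabolic region
$$\mathcal P=\{(x+iy)^2-B:\ x\in\mathbb R,\ |y|\le h\}=\{z:\ ({\rm Im}\,z)^2\le4h^2({\rm Re}\,z+B+h^2)\}.$$
By (E1) and $2h>\eta$, for large $B$ it contains the unit neighborhood of the numerical range of $L$. Hence $\|(L-z)^{-1}\|\le1$ on $\partial\mathcal P$ and outside $\mathcal P$. On $\mathcal P$,
$$|\Psi_\epsilon(z)|\le\exp\big(-\epsilon\cos(\alpha h)\cosh(\alpha x)\big)\le1.\tag{E2}$$
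The contour formula for $T_t$ and dominated convergence give, in norm,
$$T_t=\lim_{\epsilon\downarrow0}\frac1{2\pi i}\oint_{\partial\mathcal P}e^{-tz}\Psi_\epsilon(z)(z-L)^{-1}dz,\qquad t>0.\tag{E3}$$

*Crossing the spectrum.* Let $r$ be large and $\bar r=(1+12\delta)r$. Let $Q$ be the spectral projection of $K$ on $\mathcal M\otimes\mathcal F$ for $[0,\bar r]$. Its rank is $n=N^2\nu_0(\bar r)$. Since $K+\bar rQ\ge\bar r$, (E1) shows that $\tilde L=L+\bar rQ$ satisfies
$${\rm Re}\,\tilde L\ge\bar r-\eta\sqrt{\bar r}\ge(1+11\delta)r+1.$$
For ${\rm Re}\,z\le(1+11\delta)r$ we therefore have $\|(\tilde L-z)^{-1}\|\le1$ and
$$L-z=(1-X(z))(\tilde L-z),\qquad X(z)=\bar rQ(\tilde L-z)^{-1}.$$
The holomorphic function $d(z)=\det(1-X(z))$ satisfies $|d|\le(1+\bar r)^n$. The finite rank inequality $\|(1-X)^{-1}\|\le\det(1+|X|)/|\det(1-X)|$ [15, Chap. V] gives
$$\|(L-z)^{-1}\|\le(1+\bar r)^n/|d(z)|.\tag{E4}$$
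The point $z_0=r+i\delta r$ lies outside $\mathcal P$, and $(1-X(z_0))^{-1}=1+\bar rQ(L-z_0)^{-1}$. Thus $|d(z_0)|\ge(1+\bar r)^{-n}$.

We use Cartan's estimate [20, Chap. I, Theorem 11] in the following form. Let $f$ be holomorphic on $|z-z_0|\le2eR$ with $f(z_0)=1$. Then $\ln|f|\ge-c_0\ln\max|f|$ on $|z-z_0|\le R$, outside discs of total radius at most $R/16$. The constant $c_0$ is absolute.

Apply this to $d/d(z_0)$ with $R=2\delta r$, noting that $2eR<11\delta r$. Some line ${\rm Re}\,z=r'$ with $r\le r'\le r+\delta r/2$ misses all the discs. For large $r$, its intersection with $\mathcal P$ lies in $|z-z_0|\le R$. On that segment, (E4) and (C5) yield
$$\ln\|(L-z)^{-1}\|\le{\rm const}\ n\ln\bar r=o\big(e^{\alpha\sqrt r}\big).$$
On the same segment, (E2) gives $\ln|\Psi_\epsilon|\le-\frac12\epsilon\cos(\alpha h)\,e^{\alpha\sqrt r}$.

Choose a sequence $r_l\to\infty$ of such values $r'$. For fixed $\epsilon$, the integrals over the segments tend to zero. So the integral in (E3) is the limit of the sums of its residues in ${\rm Re}\,z<r_l$. The residue at a resonance with Riesz projection $\Pi$ is $\Psi_\epsilon(L)T_t\Pi=\Psi_\epsilon(-\partial_t)T_t\Pi$. Taking matrix elements proves (15). Moreover, every $T_t\psi$ lies in the closed span of the generalized eigenvectors, and letting $t\downarrow0$ shows that $\psi$ does too. ∎
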